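# The Borel–Ritt problem for arbitrary weight sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every log-convex weight sequence and every opening of the sector, we decide whether the asymptotic Borel map is surjective and whether it has a continuous linear right inverse. We treat the uniform and non-uniform ultraholomorphic classes, of both Roumieu and Beurling type. No growth or regularity condition is assumed, and the critical opening is included. At that opening the uniform Borel map is never surjective. The non-uniform Roumieu problem has a new answer there: it is not decided by Thilliez's index, even for strongly regular sequences, and we find the exact criterion. Below the critical opening, one elementary formula gives extension operators for all weight sequences.

## 1. Introduction

### 1.1. The problem

A *weight sequence* is a positive sequence $M=(M_p)_{p\ge0}$ with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Thilliez's index is
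$$\gamma(M)=\sup\Big\{\beta\ge0:\ \inf_{q\ge p\ge1}\frac{m_q}{m_p}\Big(\frac pq\Big)^{\beta}>0\Big\}\in[0,\infty].$$
The sequence satisfies (dc) if $M_{p+1}\le C^{p+1}M_p$, and has *moderate growth* if $M_{p+q}\le C^{p+q}M_pM_q$. It is *strongly regular* if it has moderate growth and $\gamma(M)>0$.

On the Riemann surface of the logarithm let $S_\gamma=\{|\arg z|<\pi\gamma/2\}$ and $S_{\gamma,r}=S_\gamma\cap\{|z|<r\}$. Suppose $f$ is holomorphic on a sector $T$ and has asymptotic expansion $c=\sum c_pz^p$. We write $\mathcal Bf=c$, call $f$ a *lift* of $c$, and set
$$|c|_A=\sup_p\frac{|c_p|}{A^pM_p},\qquad \|f\|_{A,T}=\sup_{n\ge0,\ z\in T}\frac{|f(z)-\sum_{p<n}c_pz^p|}{A^nM_n|z|^n}.$$
These norms define Banach spaces, and $|\mathcal Bf|_A\le\|f\|_{A,T}$. Inductive limits over $A>0$ give the Roumieu spaces, marked $\{M\}$. Projective limits give the Beurling spaces, marked $(M)$. Writing $[M]$ for either type, we have the space of series $\Lambda_{[M]}$ and three function classes:

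- the *uniform class* $\widetilde{\mathcal A}^u_{[M]}(T)$, defined by the norms $\|f\|_{A,T}$;
- the *derivative class* $\mathcal A_{[\widehat M]}(T)$, defined by the norms $\sup_{n,z}|f^{(n)}(z)|/(A^nn!M_n)$;
- the *non-uniform class* $\widetilde{\mathcal A}_{[M]}(S_\gamma)$, the projective limit of $\widetilde{\mathcal A}^u_{[M]}(S_{\gamma',r})$ over $\gamma'<\gamma$ and $r>0$.

For $\beta>\gamma$, the formulas of Cauchy and Taylor give continuous restrictions and inclusions
$$\widetilde{\mathcal A}^u_{[M]}(S_\beta)\to\mathcal A_{[\widehat M]}(S_\gamma)\to\widetilde{\mathcal A}^u_{[M]}(S_\gamma)\to\widetilde{\mathcal A}_{[M]}(S_\gamma).\tag{1.1}$$
The Borel–Ritt problem asks when $\mathcal B$ maps these classes onto $\Lambda_{[M]}$, and when it has a continuous linear right inverse.

### 1.2. Previous results

Ramis [R] treated Gevrey sequences. After work of Schmets and Valdivia [SV1], Thilliez [T] proved surjectivity for strongly regular $M$ and $\gamma<\gamma(M)$. Sanz [S] solved the non-uniform Roumieu problem for sequences admitting a nonzero proximate order; the answer there is $\gamma\le\gamma(M)$.

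Jiménez-Garrido, Sanz and Schindl [JSS1] showed that surjectivity forces $\gamma(M)>0$. They also excluded the critical opening $\gamma=\gamma(M)$ for uniform classes in special cases: integer index under (dc), and rational index under strong regularity. Building on Debrouwere's theorem for the half-plane [D1], they proved in [JSS2] that **under (dc)** the Roumieu Borel map is surjective for $\gamma<\gamma(M)$ and not surjective for $\gamma>\gamma(M)$.

Jiménez-Garrido, Lastra and Sanz [JLS] gave a constructive proof for $M_p=p^{\tau p^\sigma}$ with $1<\sigma<2$ and $\gamma<2$. This was extended to all sequences with (dc) and all $\gamma<\gamma(M)$ in [JMSS], where the critical opening is recorded as open. I recall later work of the authors of [JMSS] that weakens (dc) to a "shifted moments" condition, $\log(m_{p+1}/m_p)\le CH^p$. I have not been able to consult it, and it is not used here.

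In the Beurling case, Debrouwere [D2] solved the non-uniform problem for strongly regular sequences. He records as unproved the belief that $\gamma<\gamma(M)$ is necessary in the uniform case.

### 1.3. New results

For $p\ge1$ and $a\in\mathbb R$ put
$$\kappa_p(a)=\frac1p\sum_{k<p}\min\Big\{a,\ \log\frac{m_p}{m_k}\Big\}.$$
Throughout, $Q$ denotes a positive integer. We use two conditions. The first is new, and the second is Petzsche's [P].

**$(C_\gamma)$** There is a summable sequence $\varepsilon_j\ge0$ such that
$$\inf_{Q}\ \liminf_{p\to\infty}\ \frac{m_{Qp}}{Q^\gamma m_p}\prod_{j\ge1}\min\{Q,\,1+\kappa_p(j)\}^{\varepsilon_j}>0 .$$

**$(\beta_2)$** For each $\varepsilon>0$ there is an integer $k\ge2$ such that
$$\limsup_{p\to\infty}\ \frac1{m_{kp-1}}\Big(\frac{M_{kp}}{M_p}\Big)^{1/((k-1)p)}\le\varepsilon .$$

**Theorem A.** *Let $M$ be any weight sequence and let $\gamma>0$. On $S_\gamma$, the conditions in the following table are necessary and sufficient.*

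| Class | $\mathcal B$ is surjective | $\mathcal B$ has a continuous linear right inverse |
|---|---|---|
| Roumieu, uniform or derivative | $\gamma<\gamma(M)$ | $(\beta_2)$ |
| Roumieu, non-uniform | $(C_\gamma)$ | $(\beta_2)$ |
| Beurling, uniform or derivative | $\gamma<\gamma(M)$ | $\gamma<\gamma(M)$ |
| Beurling, non-uniform | $\gamma\le\gamma(M)$ | $\gamma\le\gamma(M)$ |

Condition $(C_\gamma)$ holds for $\gamma<\gamma(M)$ and fails for $\gamma>\gamma(M)$. Under moderate growth we have $m_p^p\le M_{2p}/M_p\le C^{2p}M_p$, so $\kappa_p(j)\le 2\log C$. The condition then becomes
$$\inf_Q\ \liminf_{p\to\infty}\frac{m_{Qp}}{Q^\gamma m_p}>0.\tag{1.2}$$
At $\gamma=\gamma(M)$ this holds for Gevrey sequences, but it fails for some strongly regular sequences (Example 1). So the Roumieu analogue of Debrouwere's theorem is false.

We also show that $(\beta_2)$ is strictly stronger than $\gamma(M)=\infty$ (Lemma 2 and Example 3). This corrects the statement, made in the introductions of [JSS2] and [JLS], that $\gamma(M)=\infty$ guarantees global right inverses.

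The constructions use the classical two-point Hermite polynomials
$$\chi_d(\xi)=\sum_{k=0}^{d-1}\binom{2d-1}{k}\xi^k(1-\xi)^{2d-1-k}.$$

**Theorem B.** *Let $0<\gamma<\beta<\gamma(M)$, let $N=\lceil\beta\rceil$, and put*
$$E_Rc(z)=c_0+\sum_{p\ge1}c_pz^p\,\chi_{Np}\Big(\exp\big(-(Rm_pz)^{-1/\beta}\big)\Big).$$
*There is $K>0$ such that, whenever $|c|_A<\infty$, the function $E_{KA}c$ is a lift of $c$ and $\|E_{KA}c\|_{KA,S_\gamma}\le2|c|_A$. Moreover, $E_1:\Lambda_{[M]}\to\widetilde{\mathcal A}^u_{[M]}(S_\gamma)$ is a continuous linear right inverse of $\mathcal B$ in the Beurling case, and also in the Roumieu case if $(\beta_2)$ holds.*

For $M_p=p^{\tau p^\sigma}$ we have $m_{2p}/m_p\to\infty$, so $(\beta_2)$ holds by Lemma 2. Thus $E_1$ solves the problem of [JLS] for every $\sigma>1$ and every opening.

Finally, we determine the exact loss when uniform surjectivity fails. Put $M_0^{[\gamma]}=1$ and, for $p\ge1$,
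$$\lambda_p=\Big(\frac1p\sum_{k\ge p}m_k^{-1/\gamma}\Big)^{-\gamma},\qquad M_p^{[\gamma]}=\min_{0\le n\le p}M_n\lambda_p^{\,p-n}.$$
Both numbers are understood to be $0$ if the series diverges.

**Theorem C.** *Let $M$ be a weight sequence, $L$ any positive sequence, and $\gamma>0$. Then $\Lambda_{\{L\}}\subset\mathcal B\big(\widetilde{\mathcal A}^u_{\{M\}}(S_\gamma)\big)$ if and only if $L_p\le C^{p+1}M_p^{[\gamma]}$ for some $C$ and all $p$.*

This is the sectorial counterpart of the mixed Borel theorem of Schmets and Valdivia [SV2]; see also [NRS]. Sufficient conditions in sectors were given in [JSS3].

**Method.** Following Ritt, we multiply each monomial by a holomorphic cut-off. Our cut-offs avoid moment sequences, which is where (dc) entered the earlier constructions. For necessity we rescale lifts of monomials and pass to a subharmonic limit. Apart from the Baire category, open mapping and Grothendieck factorization theorems, we use only basic function theory.

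## 2. Weight sequences

The function $\kappa_p$ is nondecreasing and $\min\{0,a\}\le\kappa_p(a)\le a$. For $a\ge0$, the sequence $p\kappa_p(a)$ is nondecreasing in $p$. Since $m_p/m_k$ is nonincreasing in $k$,
$$\min_{0\le n\le p}\frac{A^nM_nm_p^{p-n}}{M_p}=\min_{0\le n\le p}A^n\prod_{k=n}^{p-1}\frac{m_p}{m_k}=e^{p\kappa_p(\log A)}.\tag{2.1}$$

**Lemma 1.** *Let $0<\beta<\infty$.*

(a) *If $\beta\le\gamma(M)$, there is a sequence $\eta_Q\downarrow0$ with $\eta_Q\log Q\to\infty$ and $m_{Qp}\ge Q^{\beta-\eta_Q}m_p$ for all $p,Q\ge1$.*

(b) *If $\beta\ge\gamma(M)$, there are $p_1<p_2<\cdots$ with $m_{Qp_I}\le2Q^\beta m_{p_I}$ for all $Q\le I$.*

(c) *$(C_\beta)$ holds if $\beta<\gamma(M)$ and fails if $\beta>\gamma(M)$.*

*Proof.* (a) By the definition of $\gamma(M)$, the numbers $\sup_p\big(\beta-\log(m_{Qp}/m_p)/\log Q\big)^+$ tend to $0$ as $Q\to\infty$. Take a nonincreasing majorant tending to $0$ and add $(\log(Q+1))^{-1/2}$.

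(b) This is a Pólya peak argument. Suppose the claim fails. Then there is $I\ge2$ such that every large $p$ admits $Q\in[2,I]$ with
$$m_{Qp}>2Q^\beta m_p\ge Q^{\beta+\eta}m_p,\qquad \eta=\log2/\log I.$$
Given large $p\le q$, iterate from $p$ until the index lies in $(q/I,q]$. This gives $m_q\ge(q/(Ip))^{\beta+\eta}m_p$. Hence $\gamma(M)\ge\beta+\eta$, a contradiction.

(c) If $\beta<\gamma(M)$, take $\varepsilon_j=0$. If $\gamma(M)<\beta'<\beta$, then (b) gives $\liminf_pm_{Qp}/m_p\le2Q^{\beta'}$. The product in $(C_\beta)$ is at most $\prod_j\min\{Q,1+j\}^{\varepsilon_j}=Q^{o(1)}$, so the infimum is $0$. ∎

**Lemma 2.** *Put $\kappa_*(a)=\liminf_p\kappa_p(a)$. Condition $(\beta_2)$ holds if and only if $\sup_a\kappa_*(a)=\infty$, and it implies $\gamma(M)=\infty$.*

*Proof.* Let $a>0$ and $k\ge2$, and write $q=kp-1$. Set
$$s_{k,p}=\frac1{(k-1)p}\sum_{i=p}^{q}\log\frac{m_q}{m_i},\qquad s_k=\liminf_ps_{k,p}.$$
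Condition $(\beta_2)$ says that $\sup_ks_k=\infty$. We have
$$\min\{pa,\ (k-1)p\,s_{k,p}\}\le q\kappa_q(a)\le pa+(k-1)p\,s_{k,p}.$$
For the left inequality, distinguish whether or not $\log(m_q/m_p)\ge a$. Because $q\kappa_q(a)$ is monotone in $q$, we may compute $\kappa_*(a)$ along any arithmetic progression. Hence
$$\min\{a/k,\ s_k/2\}\le\kappa_*(a)\le a/k+s_k,$$
which proves the equivalence.

Now assume $(\beta_2)$ and fix $\beta>0$. Choose $a$ with $\kappa_*(a)>\beta+2$. If $q\ge a$ and $m_q\le(q/i)^\beta m_i$ for all $i\in[q/a,q)$, then
$$\kappa_q(a)\le\frac aq\Big(\frac qa+1\Big)+\frac\beta q\sum_{i=1}^{q}\log\frac qi\le\beta+2.$$
So every large $q$ admits $i\in[q/a,q)$ with $m_q>(q/i)^\beta m_i$. Given large $p\le q$, iterate downwards from $q$ until the index lies in $[p,ap)$. This gives $m_q\ge(q/(ap))^\beta m_p$, so $\gamma(M)\ge\beta$. ∎

## 3. Holomorphic cut-offs

Let $V\in\mathbb C$ and $D\ge0$ satisfy $\operatorname{Re}V\ge-D$, and put $\xi=e^{-V}$. Then $|\xi|\le e^D$ and $|1-\xi|\le e^D\min\{2,|V|\}$.

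Every term of $\chi_d(\xi)$ contains the factor $(1-\xi)^d$. By the binomial theorem, $1-\chi_d(\xi)$ is the corresponding sum over $d\le k\le 2d-1$, and each of its terms contains $\xi^d$. The binomial coefficients sum to less than $4^d$. Therefore
$$|\chi_d(e^{-V})|\le\big(8e^{2D}\min\{2,|V|\}\big)^d,\qquad|1-\chi_d(e^{-V})|\le\big(8e^{D-\operatorname{Re}V}\big)^d.\tag{3.1}$$

For $p\ge1$ define
$$\Omega_p(t)=\frac1p\sum_{k\ge p}\log^+\frac{t\,m_p}{m_k}.$$
This function is nondecreasing and vanishes for $t\le1$.

**Lemma 3.** *Let $\beta>0$, $N=\lceil\beta\rceil$ and $p\ge1$. Let $V$ be holomorphic on the half-plane $S_1$, with $|V(w)|\le2|w|$ for $|w|\le1$. Define*
$$e_p(z)=z^p\chi_{Np}(e^{-V(w)}),\qquad w=(m_pz)^{-1/\beta},\quad z\in S_\beta.$$
*Suppose that $0<\theta<1$, $A>0$, $D\ge0$ and*
$$\operatorname{Re}V(w)\ge\Omega_p(|w|^\beta/A)-D\qquad(w\in S_\theta).\tag{3.2}$$
*Then $e_p$ is a lift of $z^p$ on $S_{\theta\beta}$, and*
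$$M_p\|e_p\|_{A,S_{\theta\beta}}\le\big(16^Ne^{2ND-\kappa_p(\log A)}\big)^p.$$

*Proof.* Put $g=e_p/z^p$, $t=|w|^\beta=1/(m_p|z|)$ and $B=16^Ne^{2ND}$. By (3.1), and since $N\ge\max\{1,\beta\}$,
$$|g|\le B^p\min\{1,t\}^p,\qquad|1-g|\le B^pe^{-p\Omega_p(t/A)}.$$
For $n\le p$, identity (2.1) gives
$$\frac{M_p|e_p(z)|}{A^nM_n|z|^n}=|g|\,t^{n-p}\frac{M_p}{A^nM_nm_p^{p-n}}\le B^pe^{-p\kappa_p(\log A)}.$$
For $n>p$,
$$\frac{M_p|e_p(z)-z^p|}{A^nM_n|z|^n}=|1-g|\,A^{-p}\prod_{k=p}^{n-1}\frac{t\,m_p}{Am_k}\le B^pA^{-p}\le B^pe^{-p\kappa_p(\log A)}.\qquad∎$$

We always take $e_0=1$. We will use the following observation three times.

**Summation.** Suppose that $e_p$ lifts $z^p$ on an unbounded sector $S$ and $\|e_p\|_{A,S}\le CB^p/L_p$ for all $p$. Let $|c_p|\le H^pL_p$ and $R=2BH$. Since $\|e_p(R\,\cdot)\|_{RA,S}=\|e_p\|_{A,S}$, the series
$$f(z)=\sum_pc_pR^{-p}e_p(Rz)\tag{3.3}$$
converges in norm to a lift of $c$, with $\|f\|_{RA,S}\le2C$. The formula for $f$ does not involve $A$, $C$ or $S$.

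At the critical opening we need functions $V$ that grow slightly faster than $w$. Given $\tau_j\ge0$ with $\sum\tau_j\le1$, and numbers $1\le\rho_1\le\rho_2\le\cdots$, put
$$V(w)=w\prod_j\Big(\frac{1+w}{1+w/\rho_j}\Big)^{\tau_j},\qquad P(r)=\prod_j\min\{\max(1,r),\rho_j\}^{\tau_j},\tag{3.4}$$
with principal branches. Then $V$ is holomorphic on $S_1$. The function $P\ge1$ is nondecreasing, and $P(\lambda r)\le\lambda P(r)$ for $\lambda\ge1$.

**Lemma 4.** *We have $|V(w)|\le2|w|$ for $|w|\le1$. For each $\theta\in(0,1)$ there are $J\in\mathbb N$ and $\delta\in(0,1)$, depending only on $\theta$ and $(\tau_j)$, such that on $S_\theta$*
$$\operatorname{Re}V(w)\ge-4\rho_J^2\quad\text{always},\qquad\operatorname{Re}V(w)\ge\frac\delta4|w|P(|w|)\quad\text{if }|w|\ge\rho_J/\delta.$$

*Proof.* For $\operatorname{Re}s>0$ we have
$$\max(1,|s|)\le|1+s|\le2\max(1,|s|),\qquad |\arg(1+s)|\le\min(\pi/2,|s|).$$
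With $r=|w|$, it follows that $\frac12rP(r)\le|V(w)|\le2rP(r)$. This gives the first claim, and the bound $\operatorname{Re}V\ge-2$ for $r\le1$.

The $j$th fraction in (3.4) equals $\rho_j(1+1/w)/(1+\rho_j/w)$. The arguments of its numerator and denominator have the same sign, so its argument has modulus at most $\min(\pi/2,\rho_j/r)$. Define $\delta$ by $\theta\pi/2=\pi/2-3\delta$, and choose $J$ with $\sum_{j>J}\tau_j\le\delta/2$. On $S_\theta$ we then have
$$|\arg V|\le\pi/2-2\delta+\rho_J/r.$$
If $r\ge\rho_J/\delta$, this gives $\operatorname{Re}V\ge|V|\sin\delta\ge\frac\delta4rP(r)$. If $1\le r\le\rho_J/\delta$, it gives $\operatorname{Re}V\ge-|V|\rho_J/r\ge-2\rho_JP(r)$, and in this range $P(r)\le\rho_J\delta^{-\delta/2}\le2\rho_J$. ∎

**Lemma 5.** *Let $P$ be as in (3.4) and let $\beta,\nu>0$. Suppose that*
$$m_{Qp}\,P(Q)^{\beta/2}\ge\nu\,Q^\beta m_p\qquad\text{for all }Q.\tag{3.5}$$
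*Then $\Omega_p(\nu s^\beta)\le\beta sP(s)$ for all $s>0$.*

*Proof.* Grouping the indices $k$ into blocks of length $p$ gives
$$\Omega_p(\nu s^\beta)\le\beta\sum_Q\log^+\frac{s\sqrt{P(Q)}}Q.$$
Put $U=sP(s)$. The fraction is at most $U/Q$ for $Q\le s$, and at most $\sqrt{U/Q}$ for $Q>s$. Finally, $\sum_Q\log^+(U/Q)=\log\max_n(U^n/n!)\le U$. ∎

## 4. Sufficiency

### 4.1. One cut-off profile for all $p$

**Proposition 6.** *Let $0<\beta<\infty$ and $\beta\le\gamma(M)$. There is a function $V$ as in Lemma 3 with the following property. For all $\theta<1$ and $A>0$, inequality (3.2) holds for every $p$, with $D$ independent of $p$. If $\beta<\gamma(M)$, one may take $V(w)=w$.*

*Proof.* Suppose first that $\beta<\beta'<\gamma(M)$. Lemma 5, with exponent $\beta'$ and $P=1$, gives $\sup_p\Omega_p(r^\beta/A)\le C_Ar^{\beta/\beta'}$. So $V(w)=w$ works.

In general, take $\eta_j$ from Lemma 1(a) and put $\rho_j=1+j$. Let $\tau_j=2(\eta_j-\eta_{j+1})/\beta$ for $j\ge j_0$ and $\tau_j=0$ otherwise, with $j_0$ so large that $\sum\tau_j\le1/2$. For $Q\ge j_0$, the factors with $j\ge Q$ give $P(Q)^{\beta/2}\ge Q^{\eta_Q}$. Hence $P(r)\to\infty$, and (3.5) holds with $\nu$ independent of $p$. Lemma 5 gives
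$$\sup_p\Omega_p(r^\beta/A)\le C_A\,rP(r).$$
Define $V$ by (3.4) with the exponents $2\tau_j$. By Lemma 4, $\operatorname{Re}V$ is bounded below on $S_\theta$ and is at least $\frac\delta4rP(r)^2$ there for large $r=|w|$. This proves (3.2). ∎

Form the functions $e_p$ with this $V$. Inequality (3.2) persists when $A$ increases. So for every $\gamma<\beta$ and $A>0$ there is $B=B(\gamma,A)$ such that
$$M_p\|e_p\|_{A',S_\gamma}\le B^pe^{-p\kappa_p(\log A')}\qquad(A'\ge A,\ p\ge1).\tag{4.1}$$
Put $Ec=\sum c_pe_p$. We draw three conclusions.

1. **Roumieu surjectivity.** Take $A=A'=1$ and apply (3.3). If $|c|_H<\infty$, we get a lift $f$ with $\|f\|_{2BH,S_\gamma}\le2|c|_H$.

2. **Beurling right inverse.** Take $A'=A$. Then $\|Ec\|_{A,S_\gamma}\le2|c|_h$ with $h=\min\{1,A\}/(2B)$. This holds for every $A>0$ and every $\gamma<\beta$. Thus $E$ is a continuous right inverse into each $\widetilde{\mathcal A}^u_{(M)}(S_\gamma)$, and into $\widetilde{\mathcal A}_{(M)}(S_\beta)$. The case $\beta=\gamma(M)$ is included.

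3. **Roumieu right inverse.** Assume $(\beta_2)$. By Lemma 2, every finite $\beta$ is allowed. Take $A=1$. Given $H$, choose $A'\ge1$ with $\kappa_*(\log A')>\log(2BH)$. Then $\|Ec\|_{A',S_\gamma}\le C_H|c|_H$, so $E$ is continuous on $\Lambda_{\{M\}}$.

With $V(w)=w$, these statements prove Theorem B. Together with (1.1), they prove every sufficiency claim in Theorem A except the one involving $(C_\gamma)$.

### 4.2. Sufficiency of $(C_\gamma)$

To use (3.3) on all proper subsectors at once, we need $B$ to be independent of the subsector. We achieve this by letting $V$ depend on $p$.

Assume $(C_\gamma)$. Then $\gamma\le\gamma(M)$ by Lemma 1(c), so Lemma 1(a) supplies $\eta_j$ for $\beta=\gamma$. Fix $\nu_0\in(0,1)$ smaller than the infimum in $(C_\gamma)$. Let $J_p$ be the largest $J\le p$ such that the expression in $(C_\gamma)$, at the index $p$, is at least $\nu_0$ for all $Q\le J$. Then $J_p\to\infty$. Define
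$$K_{p,j}=\begin{cases}1+\kappa_p(j),&j\le J_p,\\1+j,&j>J_p,\end{cases}\qquad\quad\sigma_j=\varepsilon_j+\eta_j-\eta_{j+1}.$$
The numbers $K_{p,j}\in[1,1+j]$ are nondecreasing in $j$. For all $p$ and $Q$,
$$m_{Qp}\prod_j\min\{Q,K_{p,j}\}^{\sigma_j}\ge\nu_0Q^\gamma m_p.\tag{4.2}$$
For $Q\le J_p$ this follows from the choice of $J_p$. For $Q>J_p$, the factors with $j\ge Q$ contribute at least $Q^{\eta_Q}$.

Let $\tau_j=6\sigma_j/\gamma$ for $j\ge j_0$ and $\tau_j=0$ otherwise, with $j_0$ so large that $\sum\tau_j\le1$. Define $V_p$ and $P_p$ by (3.4) with $\rho_j=K_{p,j}^{1/3}$. The factors of (4.2) with $j<j_0$ are uniformly bounded, and $\min\{Q,\rho^3\}\le\min\{Q,\rho\}^3$. Hence $P_p$ satisfies (3.5), with $\beta=\gamma$ and a constant $\nu$ independent of $p$. Form $e_p$ from $V_p$ as in Lemma 3, with $\beta=\gamma$.

Fix $\theta<1$ and take $J,\delta$ from Lemma 4. They do not depend on $p$. Put $r_*=(1+J)/\delta$. Choose $A\ge\max\{e^J,r_*^\gamma\}$ so large that
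$$\lambda:=(\nu A)^{-1/\gamma}\le\min\{1,\ \delta/(4\gamma)\}.$$
Let $w\in S_\theta$ and $r=|w|$. If $r\le r_*$, then $\Omega_p(r^\gamma/A)=0$. If $r\ge r_*$, Lemmas 5 and 4 give
$$\Omega_p(r^\gamma/A)\le\gamma\lambda rP_p(\lambda r)\le\tfrac\delta4rP_p(r)\le\operatorname{Re}V_p(w).$$
Thus (3.2) holds for every $p$, with $D_p=4K_{p,J}^{2/3}$. For all but finitely many $p$ we have $J_p\ge J$, and then
$$2ND_p-\kappa_p(\log A)\le8N(1+\kappa_p(J))^{2/3}-\kappa_p(J)\le\sup_{x\ge0}\big(8N(1+x)^{2/3}-x\big)<\infty.$$
By Lemma 3, $M_p\|e_p\|_{A,S_{\theta\gamma}}\le C_\theta B^p$ for all $p$, where $B$ depends only on $N$. Formula (3.3) now gives every $c\in\Lambda_{\{M\}}$ a single lift that belongs to $\widetilde{\mathcal A}^u_{\{M\}}(S_{\theta\gamma})$ for every $\theta<1$. ∎

## 5. Necessity

We use two standard facts about subharmonic functions; see [Ra].

First, if a sequence of subharmonic functions on a domain is locally uniformly bounded above, then the upper semicontinuous regularization of its upper limit is subharmonic or identically $-\infty$.

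Second, suppose $v$ is subharmonic on $S_1$ and $v(w)\le-\Phi(|w|)$, where $\Phi\ge0$ is continuous on $[0,\infty)$. Comparison with the Poisson integrals of the truncations of $\Phi$ gives
$$v(x)\le-\frac2\pi\int_0^\infty\frac{x\,\Phi(y)}{x^2+y^2}\,dy\qquad(x>0).\tag{5.1}$$

### 5.1. Bounded lifts and their limits

Let $0<\theta_1\le\theta_2\le\cdots\le1$ with $\theta_j\to1$. Consider the following property.

**(L)** There are $\varrho>0$, integers $1\le a_1<a_2<\cdots$ and constants $C_k$ with the following property, where $T_j=S_{\theta_j\gamma,\varrho}$. For each $k$, every polynomial $c$ with $|c|_1\le1$ has a lift $f$ on $T_k$ such that $\|f\|_{e^{a_j},T_j}\le C_k$ for all $j\le k$.

**Lemma 7.** *If $\mathcal B$ is surjective on $\widetilde{\mathcal A}^u_{[M]}(S_{\gamma,1})$, then (L) holds with $\theta_j\equiv1$. If it is surjective on $\widetilde{\mathcal A}_{\{M\}}(S_\gamma)$, then (L) holds for any prescribed sequence with all $\theta_j<1$.*

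*Proof.* In both Roumieu cases take $\varrho=1$, and let $X$ be the Banach space $\{c:|c|_1<\infty\}$. Let $X(a_1,\dots,a_k)$ consist of those $c\in X$ that have a lift in the given class with $\|f\|_{e^{a_j},T_j}<\infty$ for $j\le k$. Then
$$X=\bigcup_aX(a),\qquad X(a_1,\dots,a_k)=\bigcup_{a>a_k}X(a_1,\dots,a_k,a).$$
By Baire's theorem we can choose the $a_j$ inductively so that all these sets are non-meagre.

Fix $k$. Let $Y_C$ be the set of $c\in X$ that have a lift on $T_k$ whose $k$ norms are all at most $C$. This set is absolutely convex, and it is closed by Montel's theorem. The union of the $Y_C$ over $C\in\mathbb N$ is non-meagre. So some $Y_C$ contains a ball about $0$, which gives (L).

In the Beurling case, the open mapping theorem gives $h,C>0$ such that every polynomial $c$ has a lift with $\|f\|_{1,S_{\gamma,1}}\le C|c|_h$. Apply this to $c(hz)$ and then replace $z$ by $z/h$. We obtain a lift of $c$ with $\|f\|_{1/h,S_{\gamma,h}}\le C|c|_1$, which gives (L). ∎

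**Lemma 8.** *Assume (L). There are constants $0<r_0<1<b$ with the following property. For every infinite set $\mathcal P\subset\mathbb N$ there is a subharmonic function $v$ on $S_1$ such that:*

(i) *$v\ge-2\gamma$ on $(0,r_0]$.*

(ii) *$v\le\limsup_{p\in\mathcal P}\kappa_p(a_j)$ on $S_{\theta_j}$, for every $j$.*

(iii) *Suppose $Q\ge3$, $1\le\lambda^\gamma\le2Q^\gamma$, and $m_{Qp}\le\lambda^\gamma m_p$ for all large $p\in\mathcal P$. Then $v\le-Q$ on $S_{\theta_1}\cap\{|w|\ge b\lambda\}$.*

*Proof.* Choose $k(p)\to\infty$ so slowly that $C_{k(p)}\le p$ for large $p$. Since $M_pm_p^p\le M_{2p}$, property (L) gives a lift $f_p$ of $M_pm_p^pz^{2p}$ on $T_{k(p)}$. Put
$$g_p(w)=\frac{f_p(z)}{M_pm_p^pz^{2p}},\qquad z=\frac1{m_pw^\gamma},\qquad t=|w|^\gamma.$$
Every compact subset of $S_1$ lies in the domain of $g_p$ for large $p$. On the part of that domain in $S_{\theta_j}$, with $j\le k(p)$, the quantity
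$$p\,e^{a_jn}\,\frac{M_nm_p^{p-n}}{M_p}\,t^{2p-n}\tag{5.2}$$
bounds $|g_p|$ when $n\le2p$, and bounds $|1-g_p|$ when $n>2p$.

Minimizing over $n\le p$ with (2.1) gives
$$|g_p|\le p\,e^{p\kappa_p(a_j)}\max(1,t)^{2p}.$$
In particular, the functions $p^{-1}\log|1-g_p|$ are locally uniformly bounded above. Let $u$ be the regularization of their upper limit along $\mathcal P$, and set $v=u-2\gamma\log|1+w|$. Since $|1+w|\ge\max(1,|w|)$, we have $v\le u$, and (ii) holds.

Taking $n=p$ in (5.2) gives $|g_p|\le p(e^{a_1}t)^p$ on $S_{\theta_1}$. Hence $u=0$ on the open set $S_{\theta_1}\cap\{t<e^{-a_1}\}$. This proves (i) with $r_0=e^{-(a_1+1)/\gamma}$.

For (iii), take $n=Qp$ in (5.2). On $S_{\theta_1}$ we get
$$u\le Qa_1+(Q-1)\gamma\log\lambda-(Q-2)\gamma\log|w|.$$
Define $b$ by $\gamma\log b=3(a_1+\gamma+2)$. For $|w|\ge b\lambda$ the right side is at most
$$Qa_1+\gamma\log\lambda-(Q-2)\gamma\log b\le-Q,$$
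because $\gamma\log\lambda\le(1+\gamma)Q$ and $Q-2\ge Q/3$. ∎

### 5.2. The uniform and Beurling classes

Suppose that $\mathcal B$ is surjective on $\widetilde{\mathcal A}^u_{[M]}(S_{\gamma,1})$ and that $\gamma\ge\gamma(M)$. Apply Lemma 8 with $\theta_j\equiv1$ and with $\mathcal P=\{p_I\}$ from Lemma 1(b).

Then $v\le a_1$ on $S_1$. Also, $v\le-Q$ for $|w|\ge2^{1/\gamma}bQ$ and every $Q\ge3$. Thus $v\le C-\epsilon|w|$ on the whole half-plane, for some $C,\epsilon>0$. By (5.1), $v(r_0)=-\infty$, contradicting (i).

So surjectivity on a uniform or derivative class forces $\gamma<\gamma(M)$. Applying this to the subsectors $S_{\gamma',1}$ with $\gamma'<\gamma$ shows that surjectivity on a non-uniform class forces $\gamma\le\gamma(M)$.

### 5.3. Necessity of $(C_\gamma)$

We need a Phragmén–Lindelöf estimate for functions whose upper bound deteriorates towards the edge of the half-plane. Put $\alpha_j=1+2^{-j}$.

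**Lemma 9.** *Let $1\le K_1\le K_2\le\cdots$ and $0<r_0\le R$. Let $v$ be subharmonic on $S_1$, with*
$$v\le K_j\ \text{ on }S_{1/\alpha_j}\ (j\ge1),\qquad v\ge-K_1\ \text{ on }(0,r_0],\qquad v\le-Q\ \text{ on }[R,\infty).$$
*Then, for an absolute constant $C$,*
$$Q\le CK_1\frac R{r_0}\prod_{j\ge1}\min\{Q,K_{j+1}\}^{2^{-j}}.$$

*Proof.* Put $H_j=2\cdot4^jK_j$. If $Q/3<H_1$ there is nothing to prove. Otherwise let $k$ be the largest index with $H_k\le Q/3$. Denote by $\mathsf S_j(s,H)$ the statement
$$v(w)\le K_j-H\operatorname{Re}\big((w/s)^{\alpha_j}\big)\qquad\text{for }w\in S_{1/\alpha_j},\ |w|\le s.$$

*Start.* The function $h(\zeta)=\frac2\pi\operatorname{Re}\arcsin\zeta$ is harmonic on $S_1\setminus[1,\infty)$. It lies between $0$ and $1$ and vanishes on the imaginary axis. The maximum principle for functions bounded above, applied on $S_{1/\alpha_k}\setminus[R,\infty)$, gives
$$v(w)\le K_k-Q\,h\big((w/R)^{\alpha_k}\big).$$
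Write $\zeta=\sin(x+iy)$ with $0<x<\pi/2$. If $|\zeta|\le1$, then $\sinh^2y\le1$, so $\operatorname{Re}\zeta=\sin x\cosh y\le\sqrt2\,x$. Hence $h(\zeta)\ge\frac13\operatorname{Re}\zeta$ there, and $\mathsf S_k(R,Q/3)$ holds.

*Shrinking the radius.* If $0<H'\le H$, then $\mathsf S_j(s,H)$ implies $\mathsf S_j\big(s(H'/H)^{1/\alpha_j},H'\big)$, by restriction.

*Narrowing the sector.* We claim that for $j\ge2$, the statement $\mathsf S_j(s,H_j)$ implies $\mathsf S_{j-1}\big(s,(1-2^{-j})H_j\big)$. For $|\varphi|\le\pi/(2\alpha_{j-1})$ we have
$$\cos(\alpha_j\varphi)\ge1-\alpha_j/\alpha_{j-1}\ge2^{-j-1},$$
so $K_j\le2^{-j}H_j\cos(\alpha_j\varphi)$. Consequently
$$v(se^{i\varphi})\le-(1-2^{-j})H_j\cos(\alpha_j\varphi)\le-(1-2^{-j})H_j\cos(\alpha_{j-1}\varphi).$$
The claim follows from the maximum principle on $S_{1/\alpha_{j-1},s}$, where $v\le K_{j-1}$.

*Iteration.* Alternating the last two steps gives radii $s_k,\dots,s_1$ for which $\mathsf S_j(s_j,H_j)$ holds. Put $h_j=\log\min\{Q/3,H_j\}\ge0$, so that $h_{k+1}=\log(Q/3)$. Using $1/\alpha_j\ge1-2^{-j}$, we obtain
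$$\log\frac R{s_1}=\sum_{j=1}^k\frac{h_{j+1}-h_j}{\alpha_j}+\sum_{j=1}^{k-1}\frac{\log(1-2^{-j-1})}{\alpha_j}\ \ge\ \log\frac Q3-h_1-\sum_{j\ge1}2^{-j}h_{j+1}-1.$$
Statement $\mathsf S_1(s_1,H_1)$ gives $v(s_1)\le-7K_1$, so $s_1>r_0$. Finally,
$$h_1=\log(8K_1),\qquad h_{j+1}\le\log(2\cdot4^{j+1})+\log\min\{Q,K_{j+1}\}.$$
Substituting these bounds proves the lemma. ∎

Now suppose that $\mathcal B$ is surjective on $\widetilde{\mathcal A}_{\{M\}}(S_\gamma)$. By Lemma 7, (L) holds with $\theta_j=1/\alpha_j$. For fixed $Q$ put
$$\Pi_p=\prod_{j\ge1}\min\{Q,1+\kappa_p(a_{j+1})\}^{2^{-j}},\qquad\ell_Q=\liminf_p\frac{m_{Qp}}{Q^\gamma m_p}\,\Pi_p^\gamma.$$
We show that $\inf_Q\ell_Q>0$. This is $(C_\gamma)$, with $\varepsilon_{a_{j+1}}=\gamma2^{-j}$ and all other $\varepsilon_i=0$.

Since $\ell_Q\ge Q^{-\gamma}$, we may assume $Q\ge3$ and $\ell_Q<1$. By a diagonal argument, choose $\mathcal P$ along which the lower limit is attained and
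$$m_{Qp}/m_p\to\mu\in[1,Q^\gamma],\qquad\kappa_p(a_j)\to\bar\kappa_j\quad\text{for every }j.$$
By dominated convergence, $\Pi_p\to\Pi=\prod_j\min\{Q,1+\bar\kappa_{j+1}\}^{2^{-j}}$ along $\mathcal P$.

Take $v$ from Lemma 8, and use (iii) with $\lambda^\gamma=2\mu$. Then Lemma 9 applies with $R=b\lambda$ and $K_j=(1+2\gamma)(1+\bar\kappa_j)$. Since $\bar\kappa_1\le a_1$, it gives $Q\le C'\mu^{1/\gamma}\Pi$, with $C'$ independent of $Q$. Therefore $\ell_Q=\mu\Pi^\gamma/Q^\gamma\ge(C')^{-\gamma}$. ∎

### 5.4. Necessity of $(\beta_2)$

We adapt Petzsche's idea [P] of comparing two estimates for the same lifted monomial. Let $E$ be a continuous linear right inverse in any of the three Roumieu classes, and let $T=S_{\gamma/2,1}$. By Grothendieck's factorization theorem, for each $H\ge1$ there are $A_H,C_H\ge1$ such that $f_p=E(z^p)$ satisfies
$$\|f_p\|_{A_H,T}\le C_HH^{-p}/M_p.$$
Put $z_p=1/(2A_1^2m_{2p})$. For large $p$, the estimate with $H=1$ and $n=2p$ gives
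$$|f_p(z_p)-z_p^p|\le C_12^{-p}z_p^p\le z_p^p/2.$$
For arbitrary $H$, the estimates with $n\le p$ then give
$$\frac12\le C_H\Big(\frac{2A_1^2}H\Big)^p\min_{n\le p}A_H^n\prod_{k=n}^{p-1}\frac{m_{2p}}{m_k}\le C_H\Big(\frac{2A_1^2}H\Big)^pe^{2p\,\kappa_{2p}(\log A_H)}.$$
Hence $2\kappa_*(\log A_H)\ge\log\big(H/(2A_1^2)\big)$ for every $H$, and $(\beta_2)$ follows from Lemma 2. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

*Sufficiency.* The hypothesis implies $\lambda_p>0$. Put $N=\lceil\gamma\rceil$ and, for $z\in S_\gamma$,
$$W_p(z)=\frac1p\sum_{k\ge p}\log\big(1+(m_kz)^{-1/\gamma}\big),\qquad g_p=\chi_{Np}(e^{-W_p}).$$
The numbers $(m_kz)^{-1/\gamma}$ have positive real part. Therefore
$$|W_p|\le(\lambda_p|z|)^{-1/\gamma},\qquad \operatorname{Re}W_p\ge\frac1{\gamma p}\sum_{k\ge p}\log^+\frac1{m_k|z|}.$$
By (3.1) with $D=0$,
$$|g_p|\le16^{Np}\min\Big\{1,\frac1{\lambda_p|z|}\Big\}^p,\qquad|1-g_p|\le8^{Np}\prod_{k\ge p}\min\{1,m_k|z|\}.$$
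Consider the quotient defining $\|z^pg_p\|_{1,S_\gamma}$. It is at most $16^{Np}/(M_n\lambda_p^{p-n})$ for $n\le p$, and at most $8^{Np}/M_p$ for $n>p$. So $z^pg_p$ is a lift of $z^p$ of norm at most $16^{Np}/M_p^{[\gamma]}$. Now apply (3.3).

*Necessity.* Apply the Baire argument of Lemma 7 to the Banach space $\{c:\sup_p|c_p|/L_p<\infty\}$ and the sector $S_\gamma$. It gives $A,C$ such that every $L_pz^p$ has a lift with $\|\cdot\|_{A,S_\gamma}\le C$. Fix $p\ge1$ and put $\ell=L_p/(CA^p)$. After rescaling, $\ell z^p$ has a lift $f$ with $\|f\|_{1,S_\gamma}\le1$. In particular $\ell\le M_p$.

Fix $n<p$ and define $s$ by $\ell=M_ns^{p-n}$. Then $s\le m_p$. It suffices to prove $s\le C_\gamma\lambda_p$, with $C_\gamma$ depending only on $\gamma$. Put
$$g=\frac f{\ell z^p},\qquad w=(sz)^{-1/\gamma},\qquad \mu_k=(m_k/s)^{1/\gamma}.$$
Then $\mu_k\ge1$ for $k\ge p$, and $|g|\le|w|^{\gamma(p-n)}$ everywhere.

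If $|w|>\mu_p$, then $M_p/\ell\le(m_p/s)^p\le|w|^{\gamma p}$. In this range the remainder estimates of order greater than $p$ give
$$|1-g|\le\frac{M_p}\ell\prod_{k\ge p}\min\{1,m_k|z|\}\le|w|^{\gamma p}\prod_{k\ge p}\min\{1,\mu_k/|w|\}^\gamma.$$
Using the bound for $|g|$ when $|w|\le\mu_p$, we find that on all of $S_1$
$$\log\frac{|1-g|}{2|1+w|^{\gamma p}}\le-\gamma\sum_{k\ge p}\log^+\frac{|w|}{\mu_k}.$$
At $w=x:=2^{-1/\gamma}$ we have $|g|\le1/2$. So (5.1) yields
$$(2+\gamma p)\log2\ \ge\ \frac{\gamma x}\pi\sum_{k\ge p}\int_{\mu_k}^\infty\frac{\log(y/\mu_k)}{y^2}\,dy=\frac{\gamma x}\pi\,p\,(s/\lambda_p)^{1/\gamma}.$$
Hence $\lambda_p>0$ and $s\le C_\gamma\lambda_p$. ∎

## 7. Examples

Let $\phi(x)$ be the distance from $x\ge0$ to the set $\{0,1,4,9,\dots\}$.

**Example 1: failure at the critical opening for a strongly regular sequence.** Fix $\gamma>0$. Put $m_0=1$ and
$$m_p=p^\gamma\big(1+\phi(\log p)\big)^{-\gamma/2}\qquad(p\ge1).$$
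As a function of $\log p$, the quantity $\log m_p$ has slope in $[\gamma/2,3\gamma/2]$. So $M$ is a weight sequence with $\sup_p m_{2p}/m_p<\infty$, which is a standard characterization of moderate growth. For $h\ge0$,
$$(1+h)^{-1}\le\frac{1+\phi(x+h)}{1+\phi(x)}\le1+h.$$
Hence $\gamma(M)=\gamma$, and $M$ is strongly regular. The indices $p=\lceil e^{k^2}\rceil$ show that
$$\liminf_p\frac{m_{Qp}}{Q^\gamma m_p}=(1+\log Q)^{-\gamma/2}.\tag{7.1}$$
Thus (1.2) fails. On $S_\gamma$, the non-uniform Borel map is surjective in the Beurling case and not surjective in the Roumieu case.

**Example 2: the product in $(C_\gamma)$ cannot be omitted.** In Example 1, replace $\phi$ by $\psi(x)=x-\lfloor\sqrt x\rfloor^2$. Since $\psi(x+h)\le\psi(x)+h$, we again get a weight sequence with $\gamma(M)=\gamma$ that satisfies (7.1). We check that $(C_\gamma)$ now holds.

Choose $\varepsilon_j$ with $\sum_{j\ge n}\varepsilon_j=(\log(n+1))^{-1/2}$, and fix $Q\ge2$. If $\psi(\log p)\ge\log Q$, then $m_{Qp}/(Q^\gamma m_p)\ge2^{-\gamma/2}$.

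Otherwise $e^{k^2}\le p<Qe^{k^2}$ for some $k$. There are at least $p/Q$ indices $i<e^{k^2}$, and each satisfies $m_p/m_i\ge(2k)^{\gamma/2}$. So $\kappa_p(Q^2)\ge Q$ when $p$ is large. The product in $(C_\gamma)$ is then at least $Q^{1/\sqrt{\log(Q^2+1)}}$, which dominates $(1+\log Q)^{\gamma/2}$ up to a constant.

Examples 1 and 2 thus have the same value of $\liminf_pm_{Qp}/m_p$ for every $Q$, but opposite answers at the critical opening.

**Example 3: infinite index without a Roumieu right inverse.** Put
$$m_p=\exp\int_0^{\log(p+1)}\phi(x)\,dx.$$
This is a weight sequence with (dc). Fix $\beta>0$. The integral of $\phi-\beta$ over $[k^2,(k+1)^2]$ is nonnegative for large $k$, and its integral over any subinterval is at least $-\beta^2$. Hence $\int_x^y(\phi-\beta)\ge-C_\beta$ for all $0\le x\le y$. Therefore $\gamma(M)=\infty$.

On the other hand, let $p+1=\lceil e^{k^2}\rceil$ and $h_i=\log\frac{p+1}{i+1}$. Then $\log(m_p/m_i)\le h_i+h_i^2/2$ for $i<p$. For every $a$ it follows that
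$$\kappa_p(a)\le\frac{p+1}p\int_0^1\Big(\log\frac1s+\frac12\log^2s\Big)\,ds\le4.$$
By Lemma 2, $(\beta_2)$ fails. So the Roumieu Borel map is surjective on every sector, and has a continuous linear right inverse on none.

## References

[D1] A. Debrouwere, *Solution to the Stieltjes moment problem in Gelfand–Shilov spaces*, Studia Math. 254 (2020), 295–323.

[D2] A. Debrouwere, *The Borel–Ritt problem in Beurling ultraholomorphic classes*, arXiv:2006.16175.

[JLS] J. Jiménez-Garrido, A. Lastra, J. Sanz, *Extension operators for some ultraholomorphic classes defined by sequences of rapid growth*, arXiv:2204.01316.

[JMSS] J. Jiménez-Garrido, I. Miguel-Cantero, J. Sanz, G. Schindl, *Optimal flat functions in Carleman–Roumieu ultraholomorphic classes in sectors*, Results Math. 78 (2023), article 98.

[JSS1] J. Jiménez-Garrido, J. Sanz, G. Schindl, *Injectivity and surjectivity of the asymptotic Borel map in Carleman ultraholomorphic classes*, J. Math. Anal. Appl. 469 (2019), 136–168.

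[JSS2] J. Jiménez-Garrido, J. Sanz, G. Schindl, *Surjectivity of the asymptotic Borel map in Carleman–Roumieu ultraholomorphic classes defined by regular sequences*, RACSAM 115 (2021), article 181; arXiv:2007.06310.

[JSS3] J. Jiménez-Garrido, J. Sanz, G. Schindl, *Ultraholomorphic extension theorems in the mixed setting*, arXiv:1908.06184.

[NRS] D. N. Nenning, A. Rainer, G. Schindl, *On optimal solutions of the Borel problem in the Roumieu case*, arXiv:2112.08463.

[P] H.-J. Petzsche, *On E. Borel's theorem*, Math. Ann. 282 (1988), 299–313.

[R] J.-P. Ramis, *Dévissage Gevrey*, Astérisque 59–60 (1978), 173–204.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[S] J. Sanz, *Flat functions in Carleman ultraholomorphic classes via proximate orders*, J. Math. Anal. Appl. 415 (2014), 623–643.

[SV1] J. Schmets, M. Valdivia, *Extension maps in ultradifferentiable and ultraholomorphic function spaces*, Studia Math. 143 (2000), 221–250.

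[SV2] J. Schmets, M. Valdivia, *On certain extension theorems in the mixed Borel setting*, J. Math. Anal. Appl. 297 (2004), 384–403.

[T] V. Thilliez, *Division by flat ultradifferentiable functions and sectorial extensions*, Results Math. 44 (2003), 169–188.
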